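# Unitarity of the massless representations of minimal $W$-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjectures of Kac, Möseneder Frajria and Papi that the extremal (massless) highest weight modules over the unitary minimal $W$-algebras are unitary, in both the Neveu–Schwarz and the Ramond sector. This completes the classification of the unitary highest weight modules of these algebras. We also prove the massless Ramond character formula for $spo(2|2r+1)$ and $G(3)$, previously known only conditionally, and a closed formula for signature characters beyond the unitarity bound.

## 1. Introduction

Let $\mathfrak g$ be one of $psl(2|2)$, $spo(2|m)$ with $m\ge3$, $D(2,1;a)$, $F(4)$, $G(3)$. The minimal $W$-algebra $\mathcal W=W^k_{\min}(\mathfrak g)$ is generated by a Virasoro field $L$, currents $J^a$ ($a\in\mathfrak g^\natural$), and odd fields $G^v$ ($v\in\mathfrak g_{-1/2}$) of weight $3/2$. Up to free fields, these are the $N=3$, $N=4$ and big $N=4$ algebras, the Knizhnik–Bershadsky algebras, and the exceptional $N=8$ and $N=7$ algebras.

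Kac, Möseneder Frajria and Papi determined the *unitary range* of levels $k$ and set out to classify the unitary irreducible highest weight modules $L^W(\nu,\ell)$. Here $\nu$ is a weight of $\mathfrak g^\natural$ and $\ell$ is the lowest eigenvalue of $L_0$. The following is known.

1. In each sector, unitarity forces $\nu\in P_k^+$ and $\ell\ge A(k,\nu)$, for an explicit bound $A$ depending on the sector. If $\nu$ is *extremal* for that sector, it forces $\ell=A(k,\nu)$ [KMP1, KMP2].
2. For non-extremal $\nu$ these conditions are sufficient [KMP1, KMP2, KMP4].
3. For extremal $\nu$ they are sufficient when $\mathfrak g$ is $psl(2|2)$, $spo(2|3)$ or $D(2,1;a)$, which includes $spo(2|4)$. The proofs use free field or coset models [ET, Mi, GPTV, KMP1, KMP2, KMP3].
4. For $spo(2|2r)$ and $F(4)$, unitarity of the extremal modules in one sector is equivalent to their unitarity in the other [KMP4].

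Unitarity of all extremal modules was conjectured in [KMP1, KMP2]. The conjectures are restated in [KMP3, §2], where they are recorded as open for $spo(2|m)$ with $m>4$, $F(4)$ and $G(3)$. We prove them.

**Theorem A.** *Let $k$ be in the unitary range. In both the Neveu–Schwarz and the Ramond sector, $L^W(\nu,\ell)$ is unitary if and only if $\nu\in P_k^+$ and either*

- *$\nu$ is not extremal and $\ell\ge A(k,\nu)$, or*
- *$\nu$ is extremal and $\ell=A(k,\nu)$.*

Some extremal modules occur at the end of a continuous unitary family, and a short Jantzen argument handles these. The difficulty lies in the remaining ones, which we call *isolated*. For those we compute the signature character and find that it equals the character.

The computation has three steps. Section 4 shows that the signature character of an isolated module is determined by Weyl group invariance and a linkage condition. Section 5 proves two identities for signatures of affine Lie algebra modules by deforming the highest weight to infinity. Sections 6 and 7 transfer these identities to $\mathcal W$.

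The deformation of Hermitian forms follows Vogan [Vo], Wallach [Wa] and Yee [Ye]. The rigidity argument is modelled on Kac's proof of the Weyl–Kac formula.

## 2. Notation and further results

By item 3, we may assume that $\mathfrak g$ is $spo(2|m)$ with $m\ge5$, $F(4)$ or $G(3)$. Then $\mathfrak a=\mathfrak g^\natural$ is $so_m$, $so_7$ or $G_2$. The $\mathfrak a$-module $U=\mathfrak g_{-1/2}$ is irreducible of dimension $m$, $8$ or $7$, with one-dimensional weight spaces. Its highest weight $\xi$ is the fundamental weight of a simple root $\alpha_*$. By item 4, two cases remain:

- **(NS)** the Neveu–Schwarz sector, for all these $\mathfrak g$;
- **(R)** the Ramond sector, for $spo(2|2r+1)$ and $G(3)$.

### Roots

Let $\mathfrak k$ be the untwisted affine Kac–Moody algebra of $\mathfrak a$. It has Cartan subalgebra $\mathfrak h$, root lattice $Q$, simple roots $\alpha_i$ with $\alpha_0=\delta-\theta$, and Weyl group $W$ with sign $\varepsilon$ and reflections $r_\gamma$. Its Weyl denominator is
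$$R=e^\rho\prod_{\gamma>0}(1-e^{-\gamma})^{\operatorname{mult}\gamma}.$$
Normalize the invariant form $\langle\,,\rangle$ so that the nonzero weights of $U$ have square length $\frac12$. On $\mathfrak a$ this is minus the form of [KMP2].

Highest weights $\lambda$ are always real, with $\kappa=\langle\lambda,\delta\rangle>0$, and $\bar\lambda$ is the finite part of $\lambda$. We write $M(\lambda)$ and $L(\lambda)$ for the Verma and simple $\mathfrak k$-modules of highest weight $\lambda-\rho$. They carry the Hermitian Shapovalov form of the compact involution.

Let $\Psi$ be the set of weights $\eta+n\delta$ of the modes of the fields $G^v$. Thus $\eta$ is a weight of $U$, with $n\in\frac12+\mathbb Z$ in (NS) and $n\in\mathbb Z$ in (R). Write $G_\beta$ for the mode of weight $\beta$. Let $\Psi_+$ consist of the elements with $n>0$, or with $n=0$ and $\eta$ a positive root. Define $\alpha$ and $\beta_1$ as follows.

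- In (NS), $\alpha=\alpha_0$ and $\beta_1=\delta/2-\xi$. Also put $\beta_2=\beta_1+\alpha_*$.
- In (R), $\alpha=\beta_1$ is the short simple root of $\mathfrak a$.

Let $\varpi$ be the fundamental weight of $\mathfrak k$ attached to $\alpha$, and let $\mathsf C=\sum_i\mathbb R_{\ge0}\alpha_i$.

In (R), $\Psi_+$ consists of the positive short real roots and the positive imaginary roots of $\mathfrak k$. In (NS), inspection of the three modules $U$ gives
$$\beta_1=\tfrac12(\alpha-\alpha_*),\quad \beta_2=\tfrac12(\alpha+\alpha_*),\quad \Psi_+\setminus\{\beta_1\}\subset\beta_2+Q_+,\quad \tfrac12\delta-\beta_2\in\mathsf C. \tag{1}$$
Moreover, in (NS), $r_\alpha\beta_1=-\beta_2$, the reflection $r_\alpha$ permutes $\Psi_+\setminus\{\beta_1,\beta_2\}$, and the other simple reflections permute $\Psi_+$.

### Series

Let $\Gamma\subset\frac12Q$ be the monoid generated by $Q_+$ and $\Psi_+$. Fix a linear *height* function on weights that is positive on $\beta_1$ and takes positive, $\mathbb Q$-independent values on the simple roots.

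A *series* is a formal sum $\sum c_\mu e^\mu$ with finitely many terms above any given height. A *combination* of series is a possibly infinite real linear combination in which only finitely many summands reach any given height. Put
$$P=e^{\varpi}\,\frac{\prod_{\beta\in\Psi_+}(1+e^{-\beta})}{\prod_{n\ge1}(1-e^{-n\delta})},\qquad t_\beta=\frac{1-e^{-\beta}}{1+e^{-\beta}}=-t_{-\beta}.$$
For dominant integral $\lambda$ and finite $I\subset\Psi_+$, put
$$\chi(\lambda,I)=\frac PR\sum_{w\in W}\varepsilon(w)\,e^{w\lambda}\prod_{\beta\in I}t_{w\beta}.$$

### Modules over $\mathcal W$

Let $\mathbf M(\lambda,s)$ be the Verma module over $\mathcal W$ of level $k=-\kappa-h^\vee$, with highest $\mathfrak k$-weight $\lambda-\rho+\varpi$ and
$$\ell=\frac{|\bar\lambda|^2-|\bar\rho|^2-2s^2}{2\kappa}+\frac{(k+1)^2}{4\kappa}+\begin{cases}0&\text{(NS)},\\ \frac1{16}\dim U&\text{(R)}.\end{cases}$$
Here $h^\vee$ is the dual Coxeter number of $\mathfrak g$. The module depends on $s$ only through $s^2$. Let $v$ be its generator and $\mathbf L(\lambda,s)$ its simple quotient. We ignore overall parity shifts.

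The derivation $d\in\mathfrak k$ acts so that $L_0+d$ is a scalar. This scalar is $(|\lambda|^2-2s^2)/2\kappa$ plus a function of $\kappa$.

The character of $\mathbf M(\lambda,s)$ is $e^\lambda P/R$ in (NS). It is $2e^\lambda P/R$ in (R), where the top weight space has basis $v,G_0v$. For real $s^2$ there is a unique even invariant Hermitian form with $(v,v)=1$.

The highest weight of $L^W(\nu,\ell)$ corresponds to $\lambda$ through $\nu=\bar\lambda-\bar\rho+\bar\varpi$. In these terms, the notions of [KMP1] and [KMP2, (9.3), Lemma 9.4] are as follows.

- Non-extremal $\nu\in P_k^+$ correspond to regular dominant integral $\lambda$.
- Extremal $\nu\in P_k^+$ correspond to dominant integral $\lambda$ with stabilizer $\{1,r_\alpha\}$.
- The bound $A(k,\nu)$ is the value of $\ell$ at $s=\langle\lambda,\beta_1\rangle$ in (NS), and at $s=0$ in (R).

So in both cases the extremal modules are the modules $\mathbf L(\lambda,\langle\lambda,\beta_1\rangle)$ with $\lambda$ dominant integral of stabilizer $\{1,r_\alpha\}$. Call such a $\lambda$ **isolated** if we are in (R), or if we are in (NS) and $\langle\lambda,\alpha_*^\vee\rangle=1$.

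For a module $Z$ with an invariant Hermitian form, the *signature character* is $\operatorname{sig}Z=\sum_\mu(p_\mu-q_\mu)e^\mu$, where $(p_\mu,q_\mu)$ is the signature on the weight space $Z_\mu$. The module is unitary exactly when $\operatorname{sig}Z=\operatorname{ch}Z$.

**Theorem B.** *If $\lambda$ is isolated and $\mathbf L=\mathbf L(\lambda,\langle\lambda,\beta_1\rangle)$, then*
$$\operatorname{sig}\mathbf L=\operatorname{ch}\mathbf L=\tfrac12\chi(\lambda,\{\beta_1\})=\frac PR\sum_{w\in W}\frac{\varepsilon(w)\,e^{w\lambda}}{1+e^{-w\beta_1}}.$$

The last equality holds because $\sum_w\varepsilon(w)e^{w\lambda}=0$. In (NS) the character was found in [KMP1]. In (R) it was obtained in [KMP2, Theorem 12.4] assuming Conjecture 9.11 of that paper, which we do not use. Taking $\lambda=\rho-\varpi$ makes the Ramond denominator identities of [KMP2, Theorem 13.1] unconditional for $spo(2|2r+1)$ and $G(3)$.

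**Theorem C.** *In (NS), let $\lambda$ be regular dominant integral. Let $0<s<\kappa/2$, with $s\ne|\langle\lambda,\beta\rangle|$ for all $\beta\in\Psi_+$. Then*
$$\operatorname{sig}\mathbf L(\lambda,s)=\chi(\lambda,I),\qquad I=\{\beta\in\Psi_+:|\langle\lambda,\beta\rangle|<s\}.$$

## 3. Tools

### 3.1. Hermitian forms

Consider a real-analytic family of invariant Hermitian forms $H(\tau)$ on a family of modules. Identically degenerate forms are allowed. At each $\tau$ there is a Jantzen filtration $Z=Z^0\supset Z^1\supset\cdots$ by submodules. Its layers carry nondegenerate invariant forms, and
$$\operatorname{sig}H(\tau\pm0)=\sum_{j\ge0}(\pm1)^j\operatorname{sig}(Z^j/Z^{j+1}). \tag{2}$$
In each weight space, the dimensions of the layers add up to the generic rank. Both facts follow by diagonalizing $H(\tau)$ analytically; see [Vo, §3].

Next let $Z$ be nondegenerate. Let $Z'$ be the submodule generated by a homogeneous vector of greatest height, and put $Z''=Z'\cap Z'^\perp$. Then $Z'/Z''$ is simple or zero, $Z'^\perp/Z''$ is nondegenerate, and
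$$\operatorname{sig}Z=\operatorname{sig}(Z'/Z'')+\operatorname{sig}(Z'^\perp/Z''). \tag{3}$$
Iterating (3) expresses $\operatorname{sig}Z$ as an integer combination of the signature characters of its simple subquotients. This applies to $\mathfrak k$-modules in category $\mathcal O$, and to the $\mathcal W$-modules below, on which $L_0+d$ is a scalar.

### 3.2. The determinant formula and linkage

Let $p(\zeta)$ be the dimension of the weight space of $\mathbf M(\lambda,s)$ at depth $\zeta\in\Gamma$ below the top. We use the Kac–Wakimoto determinant formula. For (NS) see [KW1, §7] and [KMP1, §11]. For (R) see [KW2, Theorem 4.2] and [No, §6].

In our coordinates it says that, up to a nonzero constant and a power of $\kappa$, the Gram determinant at depth $\zeta$ is the product of the following factors.

- **(a)** $\langle\lambda,\gamma^\vee\rangle-n$ with exponent $p(\zeta-n\gamma)$, for positive real roots $\gamma$ and integers $n\ge1$.
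- **(b)** $\langle\lambda,\beta\rangle^2-s^2$ with exponent $\sum_{j\ge1}(-1)^{j-1}p(\zeta-j\beta)$, for $\beta\in\Psi_+\setminus\mathbb R\delta$.
- **(c)** $(j\kappa+n)^2-4s^2$ with exponent $p(\zeta-jn\delta)$, for integers $j\ge1$ and the following $n>0$. If $0$ is not a weight of $U$, then $n\in\mathbb Z$. Otherwise $j-2n$ is an even integer in (NS) and an odd integer in (R).
- **(d)** In (R) only, $s^2$ with exponent $p(\zeta)/2$.

Call $(\lambda,s)$ *typical* if no factor (b) or (c) vanishes. This condition is invariant under $W$ acting on $\lambda$.

In (R) we have $\|G_0v\|^2=-cs^2$ with $c>0$, and $G_0^2v$ is a constant multiple of $s^2v$ [KMP2, Lemmas 6.5 and 9.4]. Let $\Pi$ be the endomorphism of $\mathbf M(\lambda,s)$ with $\Pi v=G_0v$. It multiplies the form by $-cs^2$ and is invertible for $s\neq0$. Hence
$$\operatorname{sig}\mathbf L(\lambda,s)=0\quad\text{in (R), for real }s\ne0. \tag{4}$$
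In (NS), and in (R) with $s=0$, the top weight space of $\mathbf L(\lambda,s)$ is one-dimensional.

From now on $s$ is real. Say that $(\lambda',s')$ is **linked** to $(\lambda,s)$ if
$$\lambda'-\lambda\in\tfrac12Q,\qquad s'\in\pm s+\tfrac12\mathbb Z,\qquad|\lambda'|^2-2s'^2=|\lambda|^2-2s^2.$$
This is an equivalence relation. We also apply the word to the corresponding modules.

**Lemma 1.** *Every simple subquotient of $\mathbf M=\mathbf M(\lambda,s)$ is linked to $(\lambda,s)$.*

*Proof.* Deform $(\lambda,s^2)$ in a generic direction. The determinant formula expresses $\sum_{j\ge1}\operatorname{ch}\mathbf M^j$ as a sum over the vanishing factors. Factors (a), (b) and (c) contribute signed characters of Verma modules with parameters
$$(\lambda-n\gamma,\ s),\qquad(\lambda-j\beta,\ \langle\lambda,\beta\rangle-\tfrac j2),\qquad(\lambda-jn\delta,\ \tfrac12(j\kappa-n)).$$
These are linked to $(\lambda,s)$ and have lower highest weights. If (d) does not occur, every simple subquotient of $\mathbf M^1$ therefore occurs in one of them.

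If (d) occurs, then $s=0$ and $\Pi^2=0$. The image of $\Pi$ contains the PBW monomials ending in $G_0$, so $\Pi\mathbf M\cong\mathbf M/\Pi\mathbf M$ has character $\frac12\operatorname{ch}\mathbf M$. This is exactly the contribution of (d), and $\Pi\mathbf M\subset\mathbf M^1$. So the preceding conclusion holds for $\mathbf M^1/\Pi\mathbf M$.

In both cases, every simple subquotient of $\mathbf M$ other than $\mathbf L(\lambda,s)$ occurs in a lower linked Verma module. Induction on its depth finishes the proof. ∎

### 3.3. Free fields

Let $\mathcal F$ be the tensor product of two Fock spaces. The first is that of the fermions $\psi_\beta$, $\beta\in\Psi$, attached to $U$. The second is that of a boson with $[x_m,x_n]=-\frac\kappa2m\,\delta_{m,-n}$.

The space $\mathcal F$ has a positive definite form, with $x_n^*=-x_{-n}$ for $n\ne0$. It is a unitary integrable $\mathfrak k$-module of level one, with a top vector $|0\rangle$ of weight $\varpi$. Its character is $P$ in (NS) and $2P$ in (R) [KMP2, §7].

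Let $X$ be a subquotient of $M(\lambda)$. The free field realization [KW1, Theorem 5.2] makes $\Phi_s(X)=X\otimes\mathcal F$ a $\mathcal W$-module, with $x_0=\frac{k+1}2+s$:
$$\begin{aligned}J^a&=a+(\psi\psi),\\ G^v&=\sum_i\big([v,u_i]\psi^i-(k+1)(v|u_i)\,\partial\psi^i\big)+(\psi\psi\psi),\\ L&=L^{\rm Sug}-\kappa^{-1}\big({:}xx{:}+(k+1)\partial x\big)+(\psi\psi).\end{aligned} \tag{5}$$
Here $u_i$ is a basis of $\mathfrak g_{1/2}$, the $\psi^i$ are the dual fermions, and $[v,u_i]\in\mathfrak a\oplus\mathbb Cx$ has $x$-component $-(v|u_i)x$. The terms in parentheses involve only fermions and do not depend on $k$.

For imaginary $s$, the tensor product form is $\mathcal W$-invariant [KMP1, Proposition 9.2; KMP2, §7]. This is a formal computation of adjoints in (5), valid for any Hermitian $X$. The generators depend polynomially on $s$. So for real $s$ the same form is an invariant pairing between $\Phi_s(X)$ and $\Phi_{-s}(X)$.

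The modules $\Phi_s(M(\lambda))$ and $\mathbf M(\lambda,s)$ have the same character and the same value of $L_0+d$. Hence they have the same simple subquotients.

**Lemma 2.** *The series $\chi(\lambda,I)$ is $W$-invariant.*

*Proof.* The series $P$ is $W$-invariant, and $P\prod_{\beta\in I}t_\beta=\sum_\zeta c_\zeta e^\zeta$ is supported on the weights of $\mathcal F$. Thus
$$\chi(\lambda,I)=\sum_\zeta c_\zeta\,R^{-1}\sum_w\varepsilon(w)e^{w(\lambda+\zeta)}.$$
Only finitely many pairs $(w,\zeta)$ contribute above any height. Each $\lambda+\zeta$ is integral of positive level. So the series multiplying $c_\zeta$ is zero or, up to sign, an integrable character. ∎

## 4. Rigidity of isolated modules

Let $\lambda$ be isolated. Put
$$s=|\langle\lambda,\beta_1\rangle|,\qquad \mathbf L=\mathbf L(\lambda,s),\qquad \chi=\tfrac12\chi(\lambda,\{\beta_1\}),\qquad \omega=\lambda-\rho+\varpi.$$
In (R), $s=0$. In (NS), (1) gives $s=|\alpha_*|^2/4$, which is $\frac14$, $\frac16$ or $\frac18$ for $spo(2|m)$, $F(4)$ or $G(3)$. So always $0\le s\le\frac14$, and therefore
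$$(\lambda',s')\text{ linked to }(\lambda,s)\ \Longrightarrow\ s'^2\ge s^2\ \Longrightarrow\ |\lambda'|^2\ge|\lambda|^2. \tag{6}$$

**Lemma 3.** *The series $\operatorname{ch}\mathbf L$, $\operatorname{sig}\mathbf L$ and $\chi$ are $W$-invariant, are supported in $\omega-\mathsf C$, and have coefficient $1$ at $e^\omega$.*

*Proof.* We first show that $\mathbf L$ is integrable. Let $f_i$ be the lowering Chevalley generators. For $\alpha_i\ne\alpha$, the vector $f_i^{\langle\lambda,\alpha_i^\vee\rangle}v$ is $\mathfrak k$-singular. The raising modes of $G$ and $L$ kill it for weight reasons, so it vanishes in $\mathbf L$.

Now consider $\alpha$, for which $\langle\omega,\alpha^\vee\rangle=0$. In (R) we have $G_0v=0$ in $\mathbf L$. In (NS), factor (b) gives $G_{-\beta_1}v=0$. Since $f_*v=0$, applying $f_*$ gives $G_{-\beta_2}v=0$. Every raising mode sends $f_\alpha v$ to a multiple of one of these vanishing vectors. Hence $f_\alpha v=0$.

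Each $\operatorname{ad}f_i$ is locally nilpotent on the generating modes, so $\mathbf L$ is integrable. It is an orthogonal sum of simple integrable $\mathfrak k$-modules, each carrying a definite form. Together with Lemma 2, this proves $W$-invariance.

The top coefficients are $1$; for $\chi$ use $r_\alpha\beta_1<0$. In (R) the support claim is clear because $\Gamma=Q_+$. In (NS), by (1), we need only exclude depths whose $\alpha_*$-coefficient is negative.

A PBW monomial of such a depth consists of $G_{-\beta_1}$ and current modes with $\alpha_*$-coefficient zero. By (1) these modes commute with $G_{-\beta_1}$, so the monomial kills $v\in\mathbf L$.

For $\chi$ it suffices to examine
$$e^{w\lambda-\lambda}\,\frac{1+e^{-\beta_1}}{1+e^{-w\beta_1}}.$$
The depths in the fraction have $\alpha_*$-coefficient at least $-\frac12$. This settles the case where $\lambda-w\lambda$ involves $\alpha_*$. Otherwise $w$ is a product of the other simple reflections, so $w\beta_1$ has $\alpha_*$-coefficient $-\frac12$. If $w\beta_1=\beta_1$, the fraction is $1$. If not, then $w\beta_1<0$ by (1), and $(1+e^{-w\beta_1})^{-1}$ begins with $e^{w\beta_1}$. This contributes the missing $\frac12$. ∎

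**Proposition 4.** *We have $\operatorname{ch}\mathbf L=\chi$. If $\chi$ is a combination of signature characters of simple modules linked to $(\lambda,s)$, then also $\operatorname{sig}\mathbf L=\chi$.*

*Proof.* Expanding the denominators shows that $\chi$ is a combination of characters of the linked Verma modules
$$\mathbf M\big(w(\lambda-j\beta_1),\ \langle\lambda,\beta_1\rangle-\tfrac j2\big),\qquad j\in\mathbb Z.$$
By Lemma 1, it is a combination of linked simple characters.

Let $D=\chi-\operatorname{ch}\mathbf L$ for the first claim, and $D=\chi-\operatorname{sig}\mathbf L$ for the second. Suppose $D\ne0$. Discard the signature characters that vanish by (4). The highest term of $D$ then has weight $\lambda'-\rho+\varpi$ for some linked pair $(\lambda',s')$.

By Lemma 3 this weight is dominant, and $0\neq\lambda-\lambda'\in\mathsf C$. Hence $\lambda'$ is dominant. By (6),
$$0\ge|\lambda|^2-|\lambda'|^2=\langle\lambda+\lambda',\lambda-\lambda'\rangle.$$
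The weight $\lambda+\lambda'$ is dominant and pairs strictly positively with every simple root other than $\alpha$. So $\lambda'=\lambda-c\alpha$ with $c>0$. But then $\langle\lambda',\alpha\rangle<0$, a contradiction. ∎

To prove Theorem B it remains to verify the hypothesis in the second sentence of Proposition 4.

## 5. Two signature identities for affine Lie algebras

This section concerns $\mathfrak k$ alone. We use the Kac–Kazhdan determinant formula and its consequence that, at noncritical level, all simple subquotients of $M(w\lambda)$ have the form $L(y\lambda)$ with $y\in W$ [KK]. For dominant $\lambda$, let $\mathcal S_\lambda$ be the space of combinations of the linearly independent series $\operatorname{sig}L(\mu)$, $\mu\in W\lambda$.

### 5.1. Translation

Let $\lambda$ be dominant, not necessarily integral, with stabilizer $W_\lambda$ equal to $\{1\}$ or $\{1,r_\alpha\}$. Let $\Lambda$ be dominant integral, with $\langle\Lambda,\alpha^\vee\rangle\le1$ in the second case. Let $V(\Lambda)$ be the unitary integrable module of highest weight $\Lambda$.

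For $X\in\mathcal O$ with simple subquotients among the $L(w\lambda)$, let $\Theta_\Lambda X$ be the generalized eigenspace of the Casimir operator $\Omega$ on $X\otimes V(\Lambda)$ with eigenvalue $|\lambda+\Lambda|^2-|\rho|^2$.

A weight $\zeta$ of $V(\Lambda)$ satisfies $|\lambda+\zeta|^2\le|\lambda+\Lambda|^2$, with equality only for $\zeta\in W_\lambda\Lambda$ [Ka, Proposition 11.4]. Therefore
$$\Theta_\Lambda M(w\lambda)\text{ has a Verma flag with factors }M(w(\lambda+\zeta)),\quad\zeta\in W_\lambda\Lambda. \tag{7}$$

The functor $\Theta_\Lambda$ is exact. Since $\Omega$ is self-adjoint, it preserves nondegeneracy and orthogonal complements. It therefore commutes with the reduction (3), and defines a linear map on $\mathcal S_\lambda$ such that $\Theta_\Lambda\operatorname{sig}X=\operatorname{sig}\Theta_\Lambda X$.

If $\lambda$ is integral with $W_\lambda=\{1,r_\alpha\}$, then for $N\ge1$,
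$$\Theta_{N\lambda}\Theta_\varpi=\Theta_{\varpi+N\lambda}. \tag{8}$$
Indeed, apply both sides to $X$ and view them as subspaces of $X\otimes V(\varpi)\otimes V(N\lambda)$. They lie in the same generalized eigenspace of $\Omega$. The argument for (7) shows that all three spaces have the same character, so they coincide.

### 5.2. Rays

We use rays $\lambda_\tau=\lambda+\tau\sigma$, with $\lambda$ dominant, of two kinds.

- *Regular rays.* Here $\sigma$ is regular dominant and indices run over $W$. We take $\tau>0$, and include $\tau=0$ if $\lambda$ is regular.
- *Singular rays.* Here $\sigma=\lambda$ has stabilizer $\{1,r_\alpha\}$, $\tau\ge0$, and indices run over $W^\alpha=\{w:w\alpha>0\}$.

Put
$$S_w(\tau)=e^{-w\lambda_\tau}\operatorname{sig}L(w\lambda_\tau),\qquad S^\Lambda_w(\tau)=e^{-w\lambda_\tau}\operatorname{sig}\Theta_\Lambda L(w\lambda_\tau).$$
By (2) and (3), there are unique integers $n^\pm_{wy}(\tau)$ such that $b=S$ satisfies
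$$b_w(\tau\pm0)=b_w(\tau)+\sum_{y:\ y\lambda_\tau<w\lambda_\tau}n^\pm_{wy}(\tau)\,e^{y\lambda_\tau-w\lambda_\tau}\,b_y(\tau). \tag{9}$$
At $\tau=0$ we impose only the $+$ equation.

A **solution** is any family of series $b_w(\tau)$ satisfying (9), all supported in one translate of $-\Gamma$, whose coefficients are step functions of $\tau$ with finitely many steps.

**Lemma 5.** *There are series $C_{wy}(\tau)$, supported in $-\Gamma$, such that every solution satisfies*
$$b_w(\tau)=\sum_yC_{wy}(\tau)\,b_y(\infty).$$
*The same holds with $0+$ in place of $\tau$.*

*Proof.* Write $b_w(\tau)$ as $b_w(\infty)$ minus the sum of its jumps, and express the jumps by (9). The Gram matrices are polynomial in $\tau$, so at bounded depth their rank is constant outside a finite set. Hence only finitely many terms occur at bounded depth. Each term carries a factor $e^{-\zeta}$ with $0\ne\zeta\in Q_+$, so repeated substitution converges. ∎

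**Lemma 6.**

1. *The family $S^\Lambda$ is a solution.*
2. *We have $S_w^\Lambda(\infty)=S_w(\infty)\sum_{\zeta\in W_\sigma\Lambda}e^{w\zeta}$.*
3. *If $\mu$ is regular dominant, then $\Theta_\Lambda\operatorname{sig}L(w\mu)=\operatorname{sig}L(w(\mu+\Lambda))$.*

*Proof.* (1) By (7), the defining eigenvalue of $\Omega$ has constant multiplicity on each weight space of $M(w\lambda_\tau)\otimes V(\Lambda)$. Its spectral projector is therefore analytic in $\tau$, and it splits the form orthogonally. So the Jantzen layers of $\Theta_\Lambda M(w\lambda_\tau)$, with their forms, are the images under $\Theta_\Lambda$ of those of $M(w\lambda_\tau)$. This gives (9), and also the finiteness of the number of steps.

(2) Multiply each root vector $e_\gamma$ with $\langle w\sigma,\gamma\rangle\ne0$ by $\tau^{-1/2}$, and replace $h\in\mathfrak h$ by $h-\tau(w\sigma)(h)$. The commutation relations then have coefficients polynomial in $\tau^{-1/2}$. So, in the rescaled PBW basis of $M=M(w\lambda_\tau)$, these operators and the Gram matrices converge as $\tau\to\infty$.

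The limit form is nondegenerate. Indeed, by the Kac–Kazhdan formula, the unscaled Gram determinant is a nonzero polynomial in $\tau$ whose degree is the total number of rescaled factors in the basis monomials.

On $M\otimes V(\Lambda)$, the operator $(\Omega-|\lambda_\tau|^2)/2\tau$ converges to the operator acting by $\langle w\sigma,\zeta\rangle$ on $M\otimes V(\Lambda)_\zeta$. The eigenvalue defining $\Theta_\Lambda$ is the only one that tends to $\langle\sigma,\Lambda\rangle$. Its projector therefore converges to the projector onto
$$M\otimes\bigoplus_{\zeta\in W_\sigma\Lambda}V(\Lambda)_{w\zeta}.$$
The second factor is positive definite, and (2) follows.

(3) By (7), $\Theta_\Lambda L(w\mu)$ is a nondegenerate quotient of $M(w(\mu+\Lambda))$. It is nonzero: if $\operatorname{ch}L(w\mu)=\sum c_y\operatorname{ch}M(y\mu)$, its character is $\sum c_y\operatorname{ch}M(y(\mu+\Lambda))$, and $c_w=1$. So the formula holds up to sign. The norm of the highest weight vector is continuous and nonzero on the regular dominant chamber, so the sign is constant there. By (2) it is $+$. ∎

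We also use the following observation.

$(*)$ *Let $\Lambda$ be dominant integral of positive level, and let $d_\mu$, $\mu\in W\Lambda$, be series supported in one translate of $-\Gamma$. If $\sum_\mu d_\mu e^{N\mu}=0$ for all $N\ge1$, then all $d_\mu$ vanish.*

To see this, take the highest $\mu$ with $d_\mu\ne0$. For large $N$, nothing can cancel the highest term of $d_\mu e^{N\mu}$.

### 5.3. The identities

**Proposition 7.** *Let $\lambda$ be dominant integral, possibly singular, and let $\sigma$ be regular dominant. There are integers $m_w$ such that every solution on the ray $\lambda+\tau\sigma$, $\tau>0$, satisfies*
$$\sum_wm_we^{w\lambda}b_w(0+)=\frac1R\sum_y\varepsilon(y)\,e^{y\lambda}\,\frac{b_y(\infty)}{S_y(\infty)}.$$

*Proof.* Consider the ray $\lambda+\rho+\tau\sigma$, which starts at a regular weight. Its equations (9) at $\tau=0$ are unitriangular. Inverting them gives integers $m_w$ such that every solution $b'$ on this ray satisfies
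$$e^{\lambda+\rho}b'_1(0)=\sum_wm_we^{w(\lambda+\rho)}b'_w(0+).$$
Apply this to the solution given by $\Theta_{(N-1)\rho}$. By Lemma 6(3) and the unitarity of integrable modules,
$$\operatorname{ch}L(\lambda+N\rho)=\sum_wm_we^{w\lambda}S_w^{N\rho}(0+)\qquad(N\ge1),$$
where $S^{N\rho}$ refers to the original ray.

Put $g_y=\sum_wm_we^{w\lambda}C_{wy}(0+)$. By Lemmas 5 and 6 and the Weyl–Kac formula,
$$\frac1R\sum_y\varepsilon(y)e^{y\lambda}e^{Ny\rho}=\sum_yg_yS_y(\infty)e^{Ny\rho}.$$
By $(*)$, $g_yS_y(\infty)=\varepsilon(y)e^{y\lambda}/R$. Now apply Lemma 5 to $b$. ∎

**Proposition 8.** *If $\lambda$ is dominant integral with stabilizer $\{1,r_\alpha\}$, then*
$$\frac1{2R}\sum_{w\in W}\varepsilon(w)\,e^{w\lambda}\,t_{w\alpha}\ \in\ \mathcal S_\lambda.$$

*Proof.* Use the singular ray. Put $r=r_\alpha$, $\mu=\lambda+\varpi$ and $\mu_\tau=\lambda_\tau+\varpi$. The weight $\mu$ is regular dominant integral. We first show that
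$$\operatorname{ch}L(\mu)\in\Theta_\varpi\mathcal S_\lambda. \tag{10}$$

Let $w\in W^\alpha$. For all but countably many $\tau$, the only positive real root integral for $\lambda_\tau$ is $\alpha$. For such $\tau$, the modules $M(w\lambda_\tau)$ and $M(wr\mu_\tau)$ are simple, and $L(w\mu_\tau)=M(w\mu_\tau)/M(wr\mu_\tau)$.

By (7), the nondegenerate module $Z=\Theta_\varpi M(w\lambda_\tau)$ contains $Z'=M(w\mu_\tau)$ with quotient $M(wr\mu_\tau)$. The complement $Z'^\perp$ contains the submodule $M(wr\mu_\tau)$ of $Z'$ and has the same character, so the two are equal. By (3), $\operatorname{sig}Z=\pm\operatorname{sig}L(w\mu_\tau)$.

Let $\tau\to0$ along a sequence on which this sign is constant. By Lemma 6(1),
$$\Theta_\varpi\big(e^{w\lambda}S_w(0+)\big)=\pm Y_w,$$
where $Y_w$ is the sum of the signature characters of the Jantzen layers of $M(w\mu)$ along $w\mu_\tau$. These layers have total character $\operatorname{ch}M(w\mu)-\operatorname{ch}M(wr\mu)$.

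The Kazhdan–Lusztig multiplicity formula [KT] gives $[M(w\mu):L(y\mu)]=P_{w,y}(1)$. Also $P_{w,y}=P_{wr,y}$ whenever $yr<y$ [KL]. Hence the layers involve only modules $L(y\mu)$ with $y\in W^\alpha$. So the $Y_w$ are related unitriangularly to the series $\operatorname{sig}L(y\mu)$, $y\in W^\alpha$. Inverting this relation proves (10).

Choose $X=\sum_wn_we^{w\lambda}S_w(0)\in\mathcal S_\lambda$ with $\Theta_\varpi X=\operatorname{ch}L(\mu)$. Put $g_y=\sum_wn_we^{w\lambda}C_{wy}(0)S_y(\infty)$, so that $X=\sum_{y\in W^\alpha}g_y$ by Lemma 5. By (8) and Lemmas 5 and 6,
$$\sum_{y\in W^\alpha}g_y\,e^{y\varpi}(1+e^{-y\alpha})\,e^{Ny\lambda}=\Theta_{\varpi+N\lambda}X=\operatorname{ch}L(\mu+N\lambda).$$
By the Weyl–Kac formula, the right side is
$$\frac1R\sum_{y\in W^\alpha}\varepsilon(y)\,e^{y\mu}(1-e^{-y\alpha})\,e^{Ny\lambda}.$$
Now $(*)$ gives $g_y=\varepsilon(y)e^{y\lambda}t_{y\alpha}/R$. This expression is unchanged under $y\mapsto yr$, so $X$ is the series in the statement. ∎

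## 6. Proof of Theorem B in case (R)

Here $\beta_1=\alpha$ and $s=0$. By Proposition 8, $\chi$ is a combination of the series $P\operatorname{sig}L(w\lambda)$.

By §3.3, $\Phi_0(L(w\lambda))$ is a nondegenerate Hermitian $\mathcal W$-module with signature character $2P\operatorname{sig}L(w\lambda)$. Its simple subquotients occur in $\mathbf M(w\lambda,0)$, so they are linked to $(\lambda,0)$ by Lemma 1. By (3), $\chi$ is a combination of their signature characters. Proposition 4 completes the proof. ∎

## 7. The Neveu–Schwarz sector

We show that signature characters of $\mathcal W$-modules, with suitable signs, solve the equations (9) for $\mathfrak k$.

### 7.1. The intertwining operator

Let $i_s:\mathbf M(\lambda,s)\to\Phi_s(M(\lambda))$ be the homomorphism with $v\mapsto v_\lambda\otimes|0\rangle$. By §3.3, the invariant form on $\mathbf M(\lambda,s)$ is $(i_su,i_{-s}u')$. So on each weight space, $\det i_s$ divides the Gram determinant, up to powers of $\kappa$.

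By (5), with suitable normalization, $G_{-\beta}/s\to-\psi_{-\beta}$ and $L_{-n}/s\to-2\kappa^{-1}x_{-n}$ as $s\to\infty$. The lowering currents act on $M(\lambda)\otimes\mathcal F$ freely, with basis $v_\lambda\otimes\mathcal F$. It follows that the leading coefficient of $\det i_s$ in $s$ is a nonzero constant times a power of $\kappa$. Thus $\det i_s$ has no factor of type (a).

For typical $(\lambda,s)$, both maps $i_{\pm s}$ are therefore bijective. Define
$$T_\lambda=i_{-s}\,i_s^{-1}\in\operatorname{Aut}_{\mathfrak k}(M(\lambda)\otimes\mathcal F).$$
It depends rationally on $(\lambda,s)$. Under $i_s$, the invariant form becomes $(u,T_\lambda u')$. Its radical is $\operatorname{rad}M(\lambda)\otimes\mathcal F$, so
$$\mathbf L(\lambda,s)\cong\Phi_s(L(\lambda))\quad\text{for typical }(\lambda,s). \tag{11}$$

**Lemma 9.** *Let $(\lambda,s)$ tend to infinity along a ray with direction $(\sigma,s_1)$. Assume $\kappa_1=\langle\sigma,\delta\rangle>2|s_1|$ and $\langle\sigma,\beta\rangle\ne\pm s_1$ for all $\beta\in\Psi_+$. Rescale the root vectors of $\mathfrak k$ and the $x_n$ by $\tau^{-1/2}$. Then $T_\lambda$ converges to the operator that fixes the factor $M(\lambda)$ and rescales the creation operators of $\mathcal F$ by*
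$$\psi_{-\beta}\mapsto\frac{\langle\sigma,\beta\rangle+s_1}{\langle\sigma,\beta\rangle-s_1}\,\psi_{-\beta},\qquad x_{-n}\mapsto\frac{n\kappa_1+2s_1}{n\kappa_1-2s_1}\,x_{-n}.$$

*Proof.* Let a tilde denote the limit of a rescaled operator, as in the proof of Lemma 6. Formula (5) gives
$$\begin{aligned}\tau^{-1/2}J_{-\gamma}&\to\tilde e_{-\gamma},\\ \tau^{-1}G_{-\beta}&\to(\langle\sigma,\beta\rangle-s_1)\,\psi_{-\beta},\\ \tau^{-1/2}L_{-n}&\to\kappa_1^{-1}\big((n\kappa_1-2s_1)\,\tilde x_{-n}+\tilde\sigma_{-n}\big).\end{aligned} \tag{12}$$
Here $\sigma_{-n}$ is the Cartan current mode corresponding to $\bar\sigma$. In the last two lines, only the terms containing a bosonic zero mode or the factor $k+1$ survive. The limits are supercommuting creation operators that freely generate the limit space. Comparing $s_1$ with $-s_1$ proves the lemma. ∎

For $w\in W$ put
$$c_w(\lambda)=\prod_{\beta\in\Psi_+,\ w\beta<0}\frac{\langle\lambda,\beta\rangle+s}{\langle\lambda,\beta\rangle-s}.$$
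This is a finite product, and $c_{yw}(\lambda)=c_y(w\lambda)\,c_w(\lambda)$.

**Lemma 10.** *Let $(\lambda,s)$ be typical, and let $\gamma$ be a positive real root with $\langle\lambda,\gamma^\vee\rangle=n\in\mathbb Z_{>0}$. Suppose that $\operatorname{Hom}(M(r_\gamma\lambda),M(\lambda))$ is one-dimensional. Then $T_\lambda$ restricts to $c_{r_\gamma}(\lambda)\,T_{r_\gamma\lambda}$ on $M(r_\gamma\lambda)\otimes\mathcal F$.*

*Proof.* First let $\gamma$ be simple, with lowering generator $f$. The $\mathcal W$-module $\Phi_s(M(r_\gamma\lambda))$ is generated by $u=f^nv_\lambda\otimes|0\rangle$. So it suffices to show that $T_\lambda u=c_{r_\gamma}(\lambda)u$. If $\gamma\ne\alpha$, then $u=f^n(v_\lambda\otimes|0\rangle)$ and $c_{r_\gamma}=1$, and the claim is clear.

Let $\gamma=\alpha$. The weight space of $\mathbf M(\lambda,s)$ at depth $\alpha$ has basis $fv$, $G_{-\beta_1}G_{-\beta_2}v$. By (12), the leading homogeneous part of $\det i_s$ on this space is a constant multiple of
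$$(\langle\lambda,\beta_1\rangle-s)(\langle\lambda,\beta_2\rangle-s).$$
Up to a power of $\kappa$, the determinant is a product of linear factors of (b) and (c). Hence it equals its leading part. So $\det T_\lambda=c_{r_\alpha}(\lambda)$ at depth $\alpha$.

The weight spaces of $M(\lambda)\otimes\mathcal F$ at depths in $\mathbb Z_{\ge0}\alpha$ form an $sl_2$-module. It is the tensor product of the Verma module of highest weight $n-1$ with $\mathbb C^2$. Thus it is the direct sum of the Verma modules of highest weights $n$ and $n-2$, which have different Casimir eigenvalues.

The operator $T_\lambda$ acts by $1$ on the first summand, so it acts by $c_{r_\alpha}(\lambda)$ on the second. The vector $u$ is singular of weight $-n$ and therefore lies in the second summand. This settles the simple case.

Now let $\gamma$ be arbitrary, and suppose that $\lambda=w\mu$ with $\mu$ regular dominant integral. Each $M(y\mu)$ has a unique copy in $M(\mu)$ [Ku, §9.2], obtained from a chain of simple reflections. On this copy $T_\mu$ restricts to $c_y(\mu)T_{y\mu}$. Taking $y=w$ and $y=r_\gamma w$ proves the lemma for these $\lambda$.

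These weights are Zariski dense in the hyperplane $\langle\lambda,\gamma^\vee\rangle=n$. The singular vector varies algebraically over the open subset of the hyperplane where it is unique up to scale. The asserted identity is rational in $(\lambda,s)$ and regular at typical points, so it holds in general. ∎

### 7.2. Wall crossing

Let $\lambda$ be dominant integral. Let $\sigma$ be regular dominant, with $\mathbb Q$-independent labels $\langle\sigma,\alpha_i^\vee\rangle$. Put $(\lambda_\tau,s_\tau)=(\lambda,s)+\tau(\sigma,s_1)$, and let $I\subset\Psi_+$ be finite.

**Proposition 11.** *Suppose that for all $\tau>0$,*
$$0<2s_\tau<\langle\lambda_\tau,\delta\rangle,\qquad|\langle\lambda_\tau,\beta\rangle|<s_\tau\ \ (\beta\in I),\qquad|\langle\lambda_\tau,\beta\rangle|>s_\tau\ \ (\beta\in\Psi_+\setminus I),$$
*and that the same inequalities hold for $(\sigma,s_1)$. Then $\chi(\lambda,I)$ is a combination of signature characters of simple subquotients of the modules $\mathbf M(w\lambda,s)$, $w\in W$.*

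*Proof.* All pairs $(w\lambda_\tau,s_\tau)$ with $\tau>0$ are typical. The sign of $c_w(\lambda_\tau)$ is
$$\eta_w=(-1)^{\#\{\beta\in I\,:\,w\beta<0\}},$$
independently of $\tau$. We claim that
$$b_w(\tau)=\eta_w\,e^{-w\lambda_\tau}\operatorname{sig}\mathbf L(w\lambda_\tau,s_\tau)$$
is a solution of (9) for $\tau>0$. The support condition is clear, and there are finitely many steps because the Gram matrices are rational in $\tau$.

For each $\tau>0$, at most one positive real root $\gamma$ is integral for $\lambda_\tau$. If there is none, or if $w\gamma<0$, then $M(w\lambda_\tau)$ and $\mathbf M(w\lambda_\tau,s_\tau)$ are simple. Neither signature jumps.

Otherwise, by the Jantzen sum formula, the Jantzen filtration of $M(w\lambda_\tau)$ is
$$M(w\lambda_\tau)\supset M(wr_\gamma\lambda_\tau)\supset0,$$
and the middle term is simple. Let $\epsilon$ be the sign of the induced form on its highest weight vector. The only nonzero coefficient in (9) is then $n^\pm_{w,wr_\gamma}=\pm\epsilon$.

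Since $T_{w\lambda_\tau}$ is analytic in $\tau$ and invertible, the Jantzen filtration of the form $(u,T_{w\lambda_\tau}u')$ is the displayed filtration tensored with $\mathcal F$. By Lemma 10, the form on its layer of degree one is a real multiple of the standard form of $\mathbf M(wr_\gamma\lambda_\tau,s_\tau)$. This multiple has sign
$$\epsilon\cdot\operatorname{sign}\frac{c_{wr_\gamma}(\lambda_\tau)}{c_w(\lambda_\tau)}=\epsilon\,\eta_w\eta_{wr_\gamma}.$$
By (2), $b$ satisfies (9). This proves the claim.

Next apply Lemma 9 with direction $(y\sigma,s_1)$. The bosonic factors are positive. The factor of $\psi_{-\beta}$ is negative exactly when $\beta\in\pm yI$. Using $t_{-\beta}=-t_\beta$ to absorb $\eta_y$, we get
$$b_y(\infty)=S_y(\infty)\,P\prod_{\beta\in I}t_{y\beta}.$$
Proposition 7 now gives
$$\chi(\lambda,I)=\sum_wm_we^{w\lambda}b_w(0+).$$
By (2), each $e^{w\lambda}b_w(0+)$ is, up to sign, the sum of the signature characters of the Jantzen layers of $\mathbf M(w\lambda,s)$. The proposition follows from (3). ∎

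### 7.3. Proof of Theorem B in case (NS)

Let $\lambda$ be isolated, so that $s=\langle\lambda,\beta_2\rangle=-\langle\lambda,\beta_1\rangle$. Take any $\sigma$ as in §7.2, and put
$$s_1=\langle\sigma,\beta_2\rangle-c,\qquad 0<c<\min(\langle\sigma,\alpha\rangle,\langle\sigma,\alpha_*\rangle).$$
By (1), for $\tau>0$ we have
$$|\langle\lambda_\tau,\beta_1\rangle|<s_\tau<\langle\lambda_\tau,\beta_2\rangle\le\tfrac12\langle\lambda_\tau,\delta\rangle.$$
Also $\langle\lambda_\tau,\beta\rangle\ge\langle\lambda_\tau,\beta_2\rangle$ for every $\beta\in\Psi_+\setminus\{\beta_1\}$. The same inequalities hold for $(\sigma,s_1)$.

So Proposition 11 applies with $I=\{\beta_1\}$. By Lemma 1, the simple modules it produces are linked to $(\lambda,s)$. Proposition 4 completes the proof. ∎

### 7.4. Proof of Theorem C

Apply Proposition 11 with $s_1=s$ and $\sigma$ close to $\lambda$. By (11), the simple subquotients of $\mathbf M(w\lambda,s)$ are among the $\mathbf L(y\lambda,s)$, and $\mathbf L(\lambda,s)$ is integrable.

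Hence $\chi(\lambda,I)-\operatorname{sig}\mathbf L(\lambda,s)$ is $W$-invariant. Comparing top coefficients shows that it is a combination of the series $\operatorname{sig}\mathbf L(y\lambda,s)$ with $y\ne1$. If it were nonzero, its highest weight $y\lambda-\rho+\varpi$ would be dominant. Then $y\lambda$ would be dominant, which forces $y=1$. ∎

## 8. Proof of Theorem A

By the results recalled in §1, it suffices to treat the extremal modules in cases (NS) and (R). Theorem B covers the isolated ones, which include all those of case (R).

It remains to consider, in (NS), an extremal $\lambda$ with $\langle\lambda,\alpha_*^\vee\rangle\ge2$. Then $\lambda'=\lambda+\beta_1$ is regular dominant integral. It corresponds to the non-extremal weight $\nu'=\nu-\xi$.

Consider the Verma modules of highest weight $(\nu',A(k,\nu')+\tau)$. By [KMP1, Theorem 11.1], their forms are positive semidefinite for $\tau>0$. By (2), every Jantzen layer at $\tau=0$ is therefore positive definite. This is the usual argument for the end of a complementary series. For $N=4$, the splitting of a massive module at the bound appears in [ET].

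The weight space at depth $\beta_1$ is spanned by $u=G_{-\beta_1}v$. By factor (b), the norm of $u$ vanishes to exactly first order at $\tau=0$. So $u$ has nonzero image in the layer of degree one.

The only weight of the Verma module above that of $u$ is the top weight, which does not occur in this layer. Hence $u$ generates a unitary highest weight module there. Since $L_0+d$ is a scalar, its parameters are
$$\big(\lambda'-\beta_1,\ \langle\lambda',\beta_1\rangle-\tfrac12\big)=\big(\lambda,\ \langle\lambda,\beta_1\rangle\big).$$
A unitary highest weight module is simple, so this module is $L^W(\nu,A(k,\nu))$. ∎
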